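\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PHom}{\operatorname{PHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\bT}{\overline{\mathcal T}}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathbf d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\pagestyle{plain}

\title{Characterizations of tame weights and of brick-finite algebras by rings of quotients}
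\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 16G10, 16G60, 16S90}
\keywords{Bricks, Euler forms, general presentations, representation type, rings of quotients, semi-stable modules}

\begin{abstract}
To a finite-dimensional algebra $\Lambda$ and a real weight $\theta$ we attach a two-sided ring of quotients $\Lambda_\theta$. When $\theta$ is integral, $\Lambda_\theta$ is finite-dimensional and has the same $\theta$-semi-stable modules as $\Lambda$. We prove that, up to a multiple, $\theta$ is tame in the sense of Derksen and Fei exactly when its general presentation becomes a projective resolution of a semi-stable $\Lambda_\theta$-module. In particular, every stability condition on a tame algebra is given by the Euler form of a semi-stable module of projective dimension at most one, over an algebra with no more simple modules than $\Lambda$. We also prove that $\Lambda$ is brick-finite if and only if all its moduli spaces of modules are finite and all the algebras $\Lambda_\theta$ are finite-dimensional. This reduces the second brick-Brauer--Thrall conjecture to a finiteness statement at irrational weights, which we do not prove in general.
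\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro-sec}

We fix an algebraically closed field $k$, of any characteristic, and a finite-dimensional $k$-algebra $\Lambda$ with $n$ simple modules. Modules are finite-dimensional left modules.

Following a suggestion of J.~Weyman, C.~Chindris \cite{Ch} set out to read the representation type of an algebra from its moduli spaces of modules and its fields of rational invariants. He did this for path algebras and canonical algebras. In both cases the Euler form governs the geometry: the families of stable modules over a tame algebra come from isotropic roots $\dd$, and $\langle \dd,\cdot\rangle$ is a weight for which $\dd$ is stable. The program was continued in \cite{CC,CKW,CK}, where it became clear that moduli spaces see the bricks of an algebra rather than all of its indecomposable modules.

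For a general algebra the link with the Euler form breaks down. The global dimension may be infinite, and a weight supporting a one-parameter family of stable modules need not be isotropic, even if $\Lambda$ acts faithfully on the family (Example \ref{loop-ex}). We show that the link is restored by a canonical change of algebra, which in general enlarges $\Lambda$.

For each real weight $\theta$ we construct an algebra homomorphism $\Lambda\to\Lambda_\theta$, which we call the \emph{hull of $\Lambda$ at $\theta$}. We regard $\theta$ as a weight of $\Lambda_\theta$ through restriction of modules.

\begin{theorem}\label{reduction-thm}
Let $\theta$ be an integral weight of $\Lambda$.
\begin{enumerate}
\item The algebra $\Lambda_\theta$ is finite-dimensional.
\item Restriction is an isomorphism from the category of $\theta$-semi-stable $\Lambda_\theta$-modules to the category of $\theta$-semi-stable $\Lambda$-modules.
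\item Assume that the $g$-vector fan of $\Lambda$ is dense, as it is when $\Lambda$ is tame. Then $\Lambda_\theta$ has a tilting module whose endomorphism algebra is a quotient of that of a support $\tau$-tilting $\Lambda$-module. In particular, $\Lambda_\theta$ has at most $n$ simple modules.
\end{enumerate}
\end{theorem}

H.~Derksen and J.~Fei \cite{DF} call an integral weight \emph{tame} if there are no extensions between two general projective presentations of that weight. Every integral weight of a tame algebra is tame \cite{GLFS,PY}. The hull characterizes these weights over any algebra. (The notation is explained in Section \ref{stability-sec}.)

\begin{theorem}\label{tame-thm}
For an integral weight $\theta$ of $\Lambda$, the following are equivalent:
\begin{enumerate}
\item some positive multiple of $\theta$ is tame;
\item for some $m\geq1$ and some $f\in\PHom(m\theta)$, the map $\Lambda_\theta\otimes_\Lambda f$ is injective and its cokernel $M$ is $\theta$-semi-stable.
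\end{enumerate}
If $\theta$ is tame, then $(2)$ holds with $m=1$ and $f$ general.
\end{theorem}

Thus, for a tame weight $\theta$, the $\Lambda_\theta$-module $M$ has projective dimension at most one, and
$$
\theta(Z)=\langle M,Z\rangle:=\dim\Hom_{\Lambda_\theta}(M,Z)-\dim\Ext^1_{\Lambda_\theta}(M,Z),\qquad \langle M,M\rangle=0
$$
for all $\Lambda_\theta$-modules $Z$. This is the situation found for tame canonical algebras in \cite[Section 6]{Ch}.

We next turn to the boundary between finite and infinite type. The stable form of the \emph{second brick-Brauer--Thrall conjecture} predicts that an algebra with infinitely many bricks has a moduli space of positive dimension. It grew out of \cite{CKW} and of conjectures of K.~Mousavand and C.~Pfeifer; see \cite[Section 1]{MP} for its history. Mousavand and C.~Paquette \cite{MP} have proved it whenever some integral weight lies outside the $g$-vector fan. The remaining algebras are called \emph{$E$-finite}, and L.~Demonet \cite[Question 3.49]{De} asked whether they are all brick-finite. The difficulty lies entirely in the irrational weights, and the hull is defined at those as well.

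\begin{theorem}\label{finite-thm}
The following are equivalent:
\begin{enumerate}
\item $\Lambda$ has only finitely many bricks;
\item every moduli space of semi-stable $\Lambda$-modules is finite, and $\Lambda_\theta$ is finite-dimensional for every real weight $\theta$.
\end{enumerate}
More precisely, if $\Lambda$ is $E$-finite, then a real weight $\theta$ lies in the $g$-vector fan if and only if $\Lambda_\theta$ is finite-dimensional.
\end{theorem}

This falls short of the conjecture, which asserts that the second half of condition $(2)$ follows from the first. We prove that $\Lambda_\theta$ is finite-dimensional when $\theta$ lies in a rational plane containing a positive weight (Proposition \ref{findim-prop}), but not for all $\theta$.

Our construction is modelled on classical two-sided rings of quotients \cite{Sch}, with the torsion theories supplied by $\theta$. Two earlier ways of changing the algebra while keeping control of semi-stable modules are universal localization \cite{Sco} and G.~Jasso's $\tau$-tilting reduction \cite{Ja}. The first inverts chosen presentations, and so in general retains only some of the semi-stable modules. The second applies to rigid weights. The quotient algebras in Theorem \ref{reduction-thm}(3) are of the kind attached to intervals of torsion classes in \cite{CXZ}. The idea of attacking Demonet's question through an isotropic limit of $g$-vectors is due to Mousavand and Paquette, under the name $\tau$-convergence (see \cite[Section 1]{MP}). They look for isotropy over a quotient of $\Lambda$, whereas we obtain it over $\Lambda_\theta$.

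Section \ref{stability-sec} collects the known results that we use. In Section \ref{hull-sec} we construct the hull and prove Theorem \ref{reduction-thm}. Theorem \ref{tame-thm} is proved in Section \ref{tame-sec}, and Theorem \ref{finite-thm} in Section \ref{finite-sec}.

\section{Stability and presentations}\label{stability-sec}

We write $D=\Hom_k(-,k)$. Unadorned $\Hom$, $\Ext$ and $\otimes$ are taken over $\Lambda$.

\subsection{Weights and torsion pairs}
A (real) \emph{weight} is an element of $K_0(\operatorname{proj}\Lambda)\otimes_{\ZZ}\RR\simeq\RR^n$. It defines an additive function on modules by the rule $[P](Z)=\dim\Hom(P,Z)$. A weight is \emph{positive} if it is positive on every simple module. For a weight $\theta$, put
\begin{align*}
\T_\theta&=\{Z\mid \theta(Y)>0\text{ for every quotient }Y\neq0\text{ of }Z\},\\
\F_\theta&=\{Z\mid \theta(U)<0\text{ for every submodule }U\neq0\text{ of }Z\},
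\end{align*}
and define $\bT_\theta$ and $\bF_\theta$ by the corresponding weak inequalities. Both $(\T_\theta,\bF_\theta)$ and $(\bT_\theta,\F_\theta)$ are torsion pairs \cite[Section 3]{BKT}. The modules in $\bT_\theta\cap\bF_\theta$ are the $\theta$-semi-stable modules of A.~King \cite{K}. If $\theta-\eta$ is positive, then $\bT_\eta\subseteq\T_\theta$. We denote by $\T(N)$ the smallest torsion class containing a module $N$.

\subsection{General presentations}
A \emph{presentation} is a map $f:P_1\to P_0$ of projective modules, and its weight is $g=[P_0]-[P_1]$. For a module $Z$, define $\EE(f,Z)$ by the exact sequence
\begin{equation}\label{four-term}
0\to\Hom(\Cok f,Z)\to\Hom(P_0,Z)\to\Hom(P_1,Z)\to\EE(f,Z)\to0.
\end{equation}
Then $g(Z)=\dim\Hom(\Cok f,Z)-\dim\EE(f,Z)$. The functor $\EE(f,-)$ is right exact, so the modules it annihilates form a torsion class. Also, $\Ext^1(\Cok f,Z)$ embeds in $\EE(f,Z)$. For a right module $W$, adjunction gives
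\begin{equation}\label{dual-eq}
D\ker(W\otimes f)\simeq\EE(f,DW),\qquad D(W\otimes Z)\simeq\Hom(Z,DW).
\end{equation}

For an integral weight $\theta$, write $\theta=[P_0]-[P_1]$ where $P_0$ and $P_1$ have no common summand, and put $\PHom(\theta)=\Hom(P_1,P_0)$. The condition $\EE(f,\Cok f')=0$ is open on $\PHom(\theta)^2$. The weight $\theta$ is \emph{tame} if this condition holds for some pair $(f,f')$.

The next result is due to Fei and to S.~Asai and O.~Iyama.

\begin{proposition}[{\cite{Fei}, \cite[Theorem 4.3]{AI}}]\label{AI-prop}
Let $\theta$ be an integral weight and $Z$ a module.
\begin{enumerate}
\item $Z\in\bT_\theta$ if and only if $\EE(f,Z)=0$ for some $m\geq1$ and $f\in\PHom(m\theta)$.
\item $Z\in\bF_\theta$ if and only if $\Hom(\Cok f,Z)=0$ for some $m\geq1$ and $f\in\PHom(m\theta)$.
\end{enumerate}
If $\theta$ is tame, one can take $m=1$ in both statements.
\end{proposition}

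\subsection{The $g$-vector fan}
A presentation $f$ is \emph{rigid} if $\EE(f,\Cok f)=0$, that is, if it is a two-term presilting complex. The weights of its indecomposable summands span a cone, and these cones form the \emph{$g$-vector fan}. The $n$-dimensional cones correspond to the two-term silting complexes, whose cokernels are the support $\tau$-tilting modules, and every cone is a face of one of them \cite{AIR,DIJ}. The algebra is \emph{$E$-finite} if each integral weight is the weight of a rigid presentation. The fan of a tame algebra is dense \cite{PY}.

\begin{proposition}[{\cite{Yu}, \cite{BST}, \cite[Proposition 3.11]{As}}]\label{rigid-prop}
Let $f$ be a rigid presentation of weight $g$. Then $\Cok f\in\T_g$, and
$$
\bT_g=\{Z\mid\EE(f,Z)=0\},\qquad \bF_g=\{Z\mid\Hom(\Cok f,Z)=0\}.
$$
The weights having the same two torsion pairs as $g$ form the relative interior of the cone of $f$.
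\end{proposition}

\begin{theorem}\label{known-thm}
\begin{enumerate}
\item \textup{(\cite[Theorem 4.7]{As}, \cite{DIJ})} The $g$-vector fan covers $\RR^n$ if and only if $\Lambda$ has only finitely many bricks.
\item \textup{(\cite[Theorem A]{MP})} If $\Lambda$ is not $E$-finite, then for some integral weight there are infinitely many stable modules of one dimension vector.
\end{enumerate}
\end{theorem}

\section{The hull of an algebra at a weight}\label{hull-sec}

Fix a real weight $\theta$. A bimodule is a $\Lambda$-$\Lambda$-bimodule on which $k$ acts centrally. Apart from $\Lambda_\theta$ itself, all bimodules are finite-dimensional. When we say that a bimodule $X$, or its dual $DX$, belongs to a class of modules, we refer to its left module structure.

\subsection{Enlargements}
We call a bimodule $X$ \emph{small} if $X\in\T_\theta$ and $DX\in\F_\theta$. We call it \emph{reduced} if $X\in\bF_\theta$ and $DX\in\bT_\theta$. Small bimodules are closed under quotients and extensions, and reduced bimodules are closed under sub-bimodules. Every map from a small bimodule to a reduced one is zero.

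If $C$ and $C'$ are small, so is $C\otimes C'$. Indeed, as a left module it is a quotient of a sum of copies of $C$, and as a right module it is a quotient of a sum of copies of $C'$.

For $N\in\T_\theta$ and $B\in\F_\theta$, put
$$
\HH(N,B)=\{Z\mid\Hom(N,Z)=0=\Hom(Z,B)\}.
$$
We say that a statement holds \emph{for $Z$ near $\theta$} if it holds on $\HH(N,B)$ for some such $N$ and $B$. It then holds for all $\theta$-semi-stable modules. By taking direct sums, finitely many statements that hold near $\theta$ hold simultaneously near $\theta$.

\begin{definition}
An \emph{enlargement} is a bimodule $X$ with a bimodule map $u:\Lambda\to X$, not necessarily injective, such that
\begin{enumerate}
\item the cokernel of $u$ is small;
\item $u\otimes Z:Z\to X\otimes Z$ is bijective for $Z$ near $\theta$.
\end{enumerate}
A \emph{morphism} is a bimodule map compatible with the maps from $\Lambda$.
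\end{definition}

\begin{lemma}\label{enlargement-lemma}
Let $X$ and $X'$ be enlargements.
\begin{enumerate}
\item If $X'$ is reduced, there is at most one morphism $X\to X'$.
\item The pushout of $X\leftarrow\Lambda\to X'$, the tensor product $X\otimes X'$, and the image of any morphism $X\to X'$ are enlargements.
\item Some quotient of $X$ is a reduced enlargement.
\item If $0\to X\to Y\to N\otimes_kDB\to0$ is an exact sequence of bimodules with $N\in\T_\theta$ and $B\in\F_\theta$, then $Y$ is an enlargement.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the cokernels of $\Lambda\to X$ and $\Lambda\to X'$.

(1) The difference of two morphisms factors through $C$.

(2) The cokernel for the pushout is $C\oplus C'$, and $-\otimes Z$ preserves pushouts.

The cokernel for $X\otimes X'$ is an extension of $X\otimes C'$ by a quotient of $C$. The exact sequence $C'\to X\otimes C'\to C\otimes C'\to0$ shows that $X\otimes C'$ is small. For $Z$ near $\theta$ we have $X\otimes X'\otimes Z\simeq X\otimes Z\simeq Z$.

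For an image $I$, the cokernel is a quotient of $C$. For $Z$ near $\theta$, the bijection $X\otimes Z\to X'\otimes Z$ factors through the surjection $X\otimes Z\to I\otimes Z$, which is therefore bijective.

(3) Suppose that $X\notin\bF_\theta$. Its largest left submodule $K$ in $\T_\theta$ is a nonzero sub-bimodule. The module $K\otimes Z$ is a quotient of a sum of copies of $K$. For $Z$ near $\theta$ we have $\Hom(K,Z)=0$, so the map $K\otimes Z\to X\otimes Z\simeq Z$ vanishes. Hence $X/K$ is an enlargement.

Suppose that $DX\notin\bT_\theta$. The largest quotient of $DX$ in $\F_\theta$ is $DK$ for a nonzero sub-bimodule $K\subseteq X$. By \eqref{dual-eq}, $K\otimes Z=0$ for $Z$ near $\theta$. Again $X/K$ is an enlargement. We conclude by induction on $\dim X$.

(4) The bimodule $N\otimes_kDB$ is small, so the cokernel of $\Lambda\to Y$ is small. Consider the exact sequence
$$
N\otimes_k\Tor_1^\Lambda(DB,Z)\to X\otimes Z\to Y\otimes Z\to N\otimes_k(DB\otimes Z)\to0.
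$$
For $Z$ near $\theta$, the last term is zero by \eqref{dual-eq}. The first map is zero because $X\otimes Z\simeq Z$ and $\Hom(N,Z)=0$.
\end{proof}

Since $\Lambda$ is an enlargement, parts (1)--(3) show that the reduced enlargements, up to isomorphism, form a nonempty directed system.

\begin{definition}
The \emph{hull} $\Lambda_\theta$ is the direct limit of the reduced enlargements.
\end{definition}

The hull may be zero. It depends only on the two torsion pairs of $\theta$.

\begin{proposition}\label{algebra-prop}
The hull is a directed union of reduced enlargements, and every enlargement has a unique morphism to it. It has an algebra structure for which $\Lambda\to\Lambda_\theta$ is a homomorphism inducing the given bimodule structure.
\end{proposition}

\begin{proof}
A reduced enlargement $X$ is finite-dimensional, so its image in $\Lambda_\theta$ is isomorphic to its image in some later term of the system. That image is a reduced enlargement by Lemma \ref{enlargement-lemma}(2). This proves the first assertion. The existence and uniqueness of morphisms now follow from parts (3) and (1) of the lemma.

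For enlargements $X,X'\subseteq\Lambda_\theta$ we obtain a unique morphism $X\otimes X'\to\Lambda_\theta$. By uniqueness these morphisms are compatible, and so define a bimodule map $\Lambda_\theta\otimes\Lambda_\theta\to\Lambda_\theta$. Uniqueness for $X\otimes X'\otimes X''$ gives associativity. Uniqueness for $\Lambda\otimes X$ and $X\otimes\Lambda$ shows that multiplication by the image of an element of $\Lambda$ is the given action. In particular, the image of $1$ is an identity element.
\end{proof}

\subsection{Finite-dimensionality}
A bimodule $X$ defines a bilinear form $b_X$ on weights by
$$
b_X([P],[Q])=\dim\Hom(P,X\otimes Q).
$$
This form is integral, and additive in $X$ on exact sequences. For a projective module $P$ we have
\begin{equation}\label{form-eq}
b_X(\theta,[P])=\theta(X\otimes P),\qquad b_X([P],\theta)=\theta(D\Hom(P,X))=\theta(DX\otimes P).
\end{equation}

\begin{proposition}\label{findim-prop}
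Suppose that $\theta=s\eta+tp$, where $s,t\in\RR$, the weights $\eta$ and $p$ are integral, and $p$ is positive. Then $\Lambda_\theta$ is finite-dimensional.
\end{proposition}

\begin{proof}
Write $p=[P]$ for a projective generator $P$, and put
$$
\omega(X)=b_X(\theta,p)-b_X(p,\theta)=s\,\bigl(b_X(\eta,p)-b_X(p,\eta)\bigr)\in s\ZZ.
$$
By \eqref{form-eq}, $\omega(X)\leq0$ if $X$ is reduced, and $\omega(X)>0$ if $X$ is small and nonzero.

If $X\subsetneq X'$ are enlargements contained in $\Lambda_\theta$, then both are reduced and $X'/X$ is small. Hence $\omega(X)<\omega(X')\leq0$. As $s\ZZ$ is discrete, there is no infinite increasing chain of such enlargements.
\end{proof}

\subsection{Modules over the hull}
\textbf{Whenever $\Lambda_\theta$ is finite-dimensional, we use the following notation.} We put $\Gamma=\Lambda_\theta$ and $b=b_\Gamma$. Then $\Gamma$ is a reduced enlargement. We write $C$ for the cokernel of $\Lambda\to\Gamma$. We fix $N_0\in\T_\theta$ and $B_0\in\F_\theta$ such that $Z\to\Gamma\otimes Z$ is bijective for all $Z\in\HH(N_0,B_0)$. In particular, these $Z$ are $\Gamma$-modules.

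For the remainder of this section, $\Lambda_\theta$ is finite-dimensional.

\begin{lemma}\label{torsion-lemma}
If $N\in\T_\theta$, then $\Gamma\otimes N\in\T_\theta$. For a $\Gamma$-module $Z$, the largest $\Lambda$-submodule $tZ$ of $Z$ in $\T_\theta$ is a $\Gamma$-submodule.
\end{lemma}

\begin{proof}
The first claim follows from the exact sequence $N\to\Gamma\otimes N\to C\otimes N\to0$. The second follows because $\Gamma\cdot tZ$ is a quotient of $\Gamma\otimes tZ$.
\end{proof}

The maximality of the hull enters our arguments through the next statement. It is an analogue of the familiar fact that the Auslander--Reiten translation preserves the preinjective modules of a Euclidean quiver.

\begin{proposition}\label{saturation-prop}
If $N\in\T_\theta$, then $D\Ext^1_\Lambda(N,\Gamma)\in\bT_\theta$. If $N$ is moreover a $\Gamma$-module, then $D\Ext^1_\Gamma(N,\Gamma)\in\bT_\theta$.
\end{proposition}

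\begin{proof}
Let $B\in\F_\theta$, and let $\Lambda^e$ be the enveloping algebra of $\Lambda$. We have the adjunction
$$
\mathbf R\!\Hom_{\Lambda^e}(N\otimes_kDB,\Gamma)\simeq\mathbf R\!\Hom_{\Lambda^{op}}(DB,\mathbf R\!\Hom_\Lambda(N,\Gamma)).
$$
Since $\Hom_\Lambda(N,\Gamma)=0$, it yields
$$
\Ext^1_{\Lambda^e}(N\otimes_kDB,\Gamma)\simeq\Hom_\Lambda(D\Ext^1_\Lambda(N,\Gamma),B).
$$
Let $0\to\Gamma\to Y\to N\otimes_kDB\to0$ be an extension of bimodules. By Lemma \ref{enlargement-lemma}(4), $Y$ is an enlargement, so there is a morphism $Y\to\Gamma$. Its restriction to $\Gamma$ is the identity, by uniqueness. Thus the extension splits. It follows that $D\Ext^1_\Lambda(N,\Gamma)$ has no nonzero map to a module in $\F_\theta$, which is the first claim.

Now let $N$ be a $\Gamma$-module. If an extension $0\to\Gamma\to Z\to N\to0$ of $\Gamma$-modules splits over $\Lambda$, then $tZ$ is a complement to $\Gamma$. By Lemma \ref{torsion-lemma}, the extension splits over $\Gamma$. Hence $D\Ext^1_\Gamma(N,\Gamma)$ is a quotient of $D\Ext^1_\Lambda(N,\Gamma)$.
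\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction-thm}]
(1) This is a case of Proposition \ref{findim-prop}.

(2) Let $Z$ be a $\theta$-semi-stable $\Lambda$-module. The bijection $Z\to\Gamma\otimes Z$ makes $Z$ a $\Gamma$-module, functorially in $Z$. Any action $\Gamma\otimes Z\to Z$ extending that of $\Lambda$ is inverse to this bijection, so the structure is unique. Clearly $Z$ is semi-stable over $\Gamma$.

Conversely, let $Z$ be a semi-stable $\Gamma$-module. Then $tZ=0$ by Lemma \ref{torsion-lemma}. So $Z\in\bF_\theta$ and $\theta(Z)=0$, which means that $Z$ is semi-stable over $\Lambda$.

(3) By density, we can choose a weight $g$ in the interior of an $n$-dimensional cone, with $g-\theta$ positive and so small that $DC\oplus B_0\in\F_g$. Let $f:P_1\to P_0$ be the corresponding silting complex. Put $Y=\Cok f$ and $M=\Gamma\otimes Y$. By Proposition \ref{rigid-prop}, $\Hom(Y,DC\oplus B_0)=0$, and $\EE(f,-)$ vanishes on $\bT_\theta$.

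By \eqref{dual-eq}, $\Gamma\otimes f$ is injective and $Y\to M$ is surjective. So $M$ has projective dimension at most one over $\Gamma$, and $\Ext^1_\Gamma(M,M)=\EE(f,M)=0$. Since $f$ generates the category of perfect $\Lambda$-complexes, $\Gamma\otimes f$ generates that of perfect $\Gamma$-complexes. Thus $M$ is a tilting $\Gamma$-module.

As $\Hom(N_0,\Gamma)=0$, the space $\Hom(N_0,M)$ is the kernel of $\Ext^1(N_0,\Gamma)\otimes f$. This kernel is zero by \eqref{dual-eq} and Proposition \ref{saturation-prop}. Hence $Y\to M$ kills the largest submodule $Y_0$ of $Y$ in $\T(N_0)$. On the other hand, $Y/Y_0\in\HH(N_0,B_0)$ is a $\Gamma$-module, so $Y\to Y/Y_0$ factors through $M$. Therefore $M=Y/Y_0$.

Finally, $\Ext^1(Y,Y_0)\subseteq\EE(f,Y_0)=0$. So the algebra homomorphism $\End_\Lambda(Y)\to\End_\Gamma(M)=\Hom_\Lambda(Y,M)$ is surjective. Since $Y$ has at most $n$ non-isomorphic indecomposable summands, so does the tilting module $M$.
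\end{proof}

\section{Proof of Theorem \ref{tame-thm}}\label{tame-sec}

We begin with an estimate for the form $b$, which we will also use at irrational weights.

\begin{lemma}\label{estimate-lemma}
Let $\theta$ be a real weight such that $\Gamma=\Lambda_\theta$ is finite-dimensional. There is a constant $c\geq0$ such that
$$
b(g,\theta)\leq c\cdot\dim\ker(\Gamma\otimes f)
$$
for every presentation $f$ with $\Cok f\in\T_\theta$, where $g$ is the weight of $f$.
\end{lemma}

\begin{proof}
Let $K$ and $N$ be the kernel and cokernel of $\Gamma\otimes f$. By Lemma \ref{torsion-lemma}, $N\in\T_\theta$.

For $Z=\Gamma$, the sequence \eqref{four-term} is a sequence of right modules whose first term vanishes. Dualizing it and using \eqref{form-eq}, we get
$$
\theta(D\EE(f,\Gamma))=-b(g,\theta).
$$
Factoring $\Gamma\otimes f$ through its image gives an exact sequence of right modules
$$
0\to\Ext^1_\Gamma(N,\Gamma)\to\EE(f,\Gamma)\to\Hom_\Gamma(K,\Gamma).
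$$
Let $W$ be the image of the last map, so that $\dim W\leq\dim K\cdot\dim\Gamma$. Proposition \ref{saturation-prop} gives $\theta(D\Ext^1_\Gamma(N,\Gamma))\geq0$. Hence $b(g,\theta)\leq-\theta(DW)$. We may take $c=\dim\Gamma\cdot\max_S|\theta(S)|$, where $S$ runs over the simple $\Lambda$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame-thm}]
We first prove $(1)\Longrightarrow(2)$ together with the last assertion. Scaling $\theta$ does not change the hull, so we may assume that $\theta$ is tame.

Let $f:P_1\to P_0$ be general in $\PHom(\theta)$, and put $M=\Gamma\otimes\Cok f$. By Proposition \ref{AI-prop} and the definition of tameness,
$$
\EE(f,D\Gamma)=0,\qquad\Hom(\Cok f,DC)=0,\qquad\Cok f\in\bT_\theta.
$$
By \eqref{dual-eq}, $\Gamma\otimes f$ is injective and $M$ is a quotient of $\Cok f$. Thus $M\in\bT_\theta$ and $b(\theta,\theta)=\theta(M)\geq0$. To see that $M$ is semi-stable, it suffices to prove that $b(\theta,\theta)\leq0$.

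Let $r\geq2$. Choose general $f_1,\dots,f_r\in\PHom(\theta)$ with cokernels $Y_1,\dots,Y_r$, so that $\EE(f_j,Y_i)=0$ for $i\neq j$. Each $Y_i$ is a quotient of $P_0$. Let $N$ be the cokernel of the diagonal map $P_0\to Y_1\oplus\dots\oplus Y_r$.

\smallskip
\noindent\underline{Claim:} $N\in\T_\theta$.
\smallskip

We know that $N\in\bT_\theta$. If the claim fails, choose a nonzero quotient $S$ of $N$, of least dimension subject to $\theta(S)=0$. Then $\theta$ is negative on every nonzero proper submodule of $S$. One of the induced maps $Y_i\to S$ is nonzero. Its image lies in $\bT_\theta$, so it is surjective.

For $j\neq i$ it follows that $\EE(f_j,S)=0$. Since $\theta(S)=0$, this gives $\Hom(Y_j,S)=0$. The composite $P_0\to\bigoplus_jY_j\to S$ is therefore the surjection $P_0\to Y_i\to S$. But this composite is zero by the definition of $N$. The contradiction proves the claim.

\smallskip
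The module $N$ has a presentation $P_1^r\oplus P_0\to P_0^r$ of weight $r\theta-[P_0]$. After tensoring with $\Gamma$, this map is injective on the summand $\Gamma\otimes P_1^r$. So its kernel has dimension at most $\dim(\Gamma\otimes P_0)$. Lemma \ref{estimate-lemma} gives
$$
r\,b(\theta,\theta)-b([P_0],\theta)\leq c\cdot\dim(\Gamma\otimes P_0).
$$
Letting $r$ grow, we obtain $b(\theta,\theta)\leq0$.

We now prove $(2)\Longrightarrow(1)$. For $(h,h')\in\PHom(l\theta)^2$, consider the open conditions
$$
\EE(h,N_0)=0,\qquad\Hom(\Cok h',B_0)=0,\qquad\EE(h,\Gamma\otimes\Cok h')=0.
$$
By Proposition \ref{AI-prop}, each of them is satisfied by some pair once $l$ is sufficiently divisible. For the third, take $h'$ to be a sum of copies of the presentation $f$ in (2). As $\PHom(l\theta)^2$ is irreducible, some pair satisfies all three.

Let $Y=\Cok h'$, and let $Y_0$ be its largest submodule in $\T(N_0)$. The first condition gives $\EE(h,Y_0)=0$. By the second, $Y/Y_0\in\HH(N_0,B_0)$, so $Y/Y_0$ is a quotient of $\Gamma\otimes Y$. By the third, $\EE(h,Y/Y_0)=0$. Hence $\EE(h,Y)=0$, and $l\theta$ is tame.
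\end{proof}

The following example shows that quotient algebras alone would not give Theorems \ref{reduction-thm} and \ref{tame-thm}.

\begin{example}\label{loop-ex}
Let $\Lambda$ be given by an arrow $a:1\to2$ and two loops $x,y$ at the vertex $2$, with all products of two loops equal to zero. Let $\theta=2[\Lambda e_1]-[\Lambda e_2]$. For $\lambda\in k$, let $f_\lambda:\Lambda e_2\to(\Lambda e_1)^2$ send $e_2$ to $av+(x+\lambda y)aw$, where $v,w$ are the standard generators.

The space $e_2\Cok f_\mu$ has basis $aw$, $xaw$, $yaw$, and in it $av=-(x+\mu y)aw$. For $\lambda\neq\mu$ it is therefore spanned by $av$, $aw$ and $(x+\lambda y)aw$. This shows that $\EE(f_\lambda,\Cok f_\mu)=0$, so $\theta$ is tame.

The modules $\Lambda e_1/\Lambda(x+\lambda y)a$ are $\theta$-stable, and their common annihilator is zero. Thus no proper quotient of $\Lambda$ has the same semi-stable modules, and $\Lambda\to\Lambda_\theta$ is injective. However, $b_\Lambda(\theta,\theta)=4-6+3=1$, while $b(\theta,\theta)=0$. So $\Lambda_\theta$ is strictly larger than $\Lambda$.
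\end{example}

\section{Irrational weights and brick-finite algebras}\label{finite-sec}

\begin{proposition}\label{fan-prop}
Let $\Lambda$ be $E$-finite, and let $\theta$ be a real weight such that $\Gamma=\Lambda_\theta$ is finite-dimensional. Then $\theta$ lies in the $g$-vector fan.
\end{proposition}

\begin{proof}
For each rational weight $g$, choose an integer $r_g\geq1$ and a rigid presentation $f_g$ of weight $r_gg$.

\smallskip
\noindent\underline{Step 1:} $b(\theta,\theta)\leq0$.

Let $g$ be rational with $\theta-g$ positive. Then $\Cok f_g\in\T_g\subseteq\T_\theta$. Let $Y$ be the largest quotient of $D\Gamma$ in $\F_g$. Since $D\Gamma\in\bT_\theta$, we have $\theta(Y)\geq0$. By \eqref{dual-eq} and Proposition \ref{rigid-prop},
$$
\dim\ker(\Gamma\otimes f_g)=\dim\EE(f_g,Y)=-r_g\,g(Y)\leq r_g\,(\theta-g)(Y)\leq r_g\,(\theta-g)(D\Gamma).
$$
Lemma \ref{estimate-lemma} now gives $b(g,\theta)\leq c\,(\theta-g)(D\Gamma)$. Let $g$ tend to $\theta$.

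\smallskip
Let $V$ be the smallest rational subspace of $\RR^n$ containing $\theta$. There is a neighbourhood $U$ of $\theta$ in $V$ such that
\begin{equation}\label{near-eq}
D\Gamma\in\bT_g,\qquad DC\oplus B_0\in\F_g,\qquad N_0\in\T_g\qquad\text{for all }g\in U.
\end{equation}
Indeed, these conditions amount to finitely many linear inequalities with integer coefficients, all valid at $\theta$. An integral linear form that vanishes at $\theta$ vanishes on $V$, and the other forms keep their sign near $\theta$.

\smallskip
\noindent\underline{Step 2:} $\Gamma\otimes f_g$ is bijective for every rational $g\in U$.

By \eqref{near-eq}, \eqref{dual-eq} and Proposition \ref{rigid-prop}, the map $\Gamma\otimes f_g$ is injective, and its cokernel $M_g$ is a quotient of $\Cok f_g\in\T_g$. Hence
$$
r_g\,b(g,g)=g(M_g)\geq0,
$$
with equality only if $M_g=0$.

Rational points are dense in $U$, so the quadratic form $q(g)=b(g,g)$ is non-negative on $U$. By Step 1, it has a local minimum at $\theta$. Thus $\theta$ lies in the radical of $q|_V$. This radical is a rational subspace, so it equals $V$. We conclude that $q$ vanishes on $V$, and therefore $M_g=0$.

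\smallskip
\noindent\underline{Step 3:} all rational $g\in U$ have the same torsion pairs.

Every $Z\in\HH(N_0,B_0)$ is a $\Gamma$-module, so $\Hom(f_g,Z)$ is bijective by Step 2. Thus $\HH(N_0,B_0)\subseteq\bT_g\cap\bF_g$.

Let $Z\in\T_g$, and let $Z'$ be its quotient by its largest submodule in $\T(N_0)$. Since $B_0\in\F_g$, we have $Z'\in\HH(N_0,B_0)$. Hence $Z'\in\T_g\cap\bF_g=0$. Together with $N_0\in\T_g$, this shows that $\T_g=\T(N_0)$. Dually, $\F_g$ is the smallest torsion-free class containing $B_0$. Neither class depends on $g$.

\smallskip
By Proposition \ref{rigid-prop}, the rational points of $U$ lie in a single cone of the fan. This cone is closed, so it contains $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite-thm}]
A weight $\theta$ in the fan has the same torsion pairs as some integral weight, by Proposition \ref{rigid-prop}. So $\Lambda_\theta$ is finite-dimensional by Proposition \ref{findim-prop}. With Proposition \ref{fan-prop}, this proves the last assertion of the theorem.

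Assume (1). Stable modules are bricks, so every moduli space is finite. By Theorem \ref{known-thm}(1), every weight lies in the fan, so all hulls are finite-dimensional.

Assume (2). By Theorem \ref{known-thm}(2), $\Lambda$ is $E$-finite. By Proposition \ref{fan-prop}, the fan covers $\RR^n$. Theorem \ref{known-thm}(1) now gives (1).
\end{proof}

\begin{remark}
The proof of Proposition \ref{findim-prop} shows what is missing for the full conjecture. For any real weight $\theta$, the function $\omega$ is strictly increasing and bounded above along a chain of enlargements in $\Lambda_\theta$. Its values are discrete under the hypothesis of that proposition, which is automatic when $n=2$. For general $\theta$ and $n\geq3$, we do not know whether the increments of $\omega$ can tend to zero over an $E$-finite algebra.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama, and I.~Reiten. $\tau$-tilting theory. \emph{Compos. Math.}, 150:415--452, 2014.

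\bibitem{As} S.~Asai. The wall-chamber structures of the real Grothendieck groups. \emph{Adv. Math.}, 381:107615, 2021.

\bibitem{AI} S.~Asai and O.~Iyama. Semistable torsion classes and canonical decompositions in Grothendieck groups. \emph{Proc. Lond. Math. Soc.}, 129, 2024. arXiv:2112.14908.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley. Affine Mirkovi\'c--Vilonen polytopes. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 120:113--205, 2014.

\bibitem{BST} T.~Br\"ustle, D.~Smith, and H.~Treffinger. Wall and chamber structure for finite-dimensional algebras. \emph{Adv. Math.}, 354:106746, 2019.

\bibitem{CXZ} W.~Cao, M.~Xu, and X.~Zhang. Relative delooping levels on intervals of torsion classes. Preprint, arXiv:2610.33762, 2026.

\bibitem{CC} A.~T. Carroll and C.~Chindris. Moduli spaces of modules of Schur-tame algebras. \emph{Algebr. Represent. Theory}, 18:961--976, 2015.

\bibitem{Ch} C.~Chindris. Geometric characterizations of the representation type of hereditary algebras and of canonical algebras. \emph{Adv. Math.}, 228:1405--1434, 2011.

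\bibitem{CK} C.~Chindris and R.~Kinser. Decomposing moduli of representations of finite-dimensional algebras. \emph{Math. Ann.}, 372:555--580, 2018.

\bibitem{CKW} C.~Chindris, R.~Kinser, and J.~Weyman. Module varieties and representation type of finite-dimensional algebras. \emph{Int. Math. Res. Not.}, 2015(3):631--650.

\bibitem{De} L.~Demonet. \emph{Combinatorics of mutations in representation theory}. Habilitation thesis, 2017.

\bibitem{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso. $\tau$-tilting finite algebras, bricks, and $g$-vectors. \emph{Int. Math. Res. Not.}, 2019(3):852--892.

\bibitem{DF} H.~Derksen and J.~Fei. General presentations of algebras. \emph{Adv. Math.}, 278:210--237, 2015.

\bibitem{Fei} J.~Fei. Tropical $F$-polynomials and general presentations. \emph{J. Lond. Math. Soc.}, 107:2079--2120, 2023.

\bibitem{GLFS} C.~Geiss, D.~Labardini-Fragoso, and J.~Schr\"oer. Schemes of modules over gentle algebras and laminations of surfaces. \emph{Selecta Math.}, 28, Paper No.~8, 2022.

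\bibitem{Ja} G.~Jasso. Reduction of $\tau$-tilting modules and torsion pairs. \emph{Int. Math. Res. Not.}, 2015(16):7190--7237.

\bibitem{K} A.~D. King. Moduli of representations of finite-dimensional algebras. \emph{Quart. J. Math. Oxford Ser. (2)}, 45:515--530, 1994.

\bibitem{MP} K.~Mousavand and C.~Paquette. A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras. Preprint, arXiv:2609.31417, 2026.

\bibitem{PY} P.-G. Plamondon and T.~Yurikusa, with an appendix by B.~Keller. Tame algebras have dense $g$-vector fans. \emph{Int. Math. Res. Not.}, 2023(4):2701--2747.

\bibitem{Sch} W.~Schelter. Two-sided rings of quotients. \emph{Arch. Math.}, 24:274--277, 1973.

\bibitem{Sco} A.~H. Schofield. \emph{Representations of rings over skew fields}. London Math. Soc. Lecture Note Ser. 92. Cambridge University Press, 1985.

\bibitem{Yu} T.~Yurikusa. Wide subcategories are semistable. \emph{Doc. Math.}, 23:35--47, 2018.

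\end{thebibliography}

\end{document}
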